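\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,mathtools}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{exam}[prop]{Example}
\newtheoremstyle{citing}{3pt}{3pt}{\itshape}{}{\bfseries}{.}{.5em}{\thmnote{#3}}
\theoremstyle{citing}
\newtheorem*{generic}{}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\CC}{\overline{\mathbb{C}}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\hD}{\widehat{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\partn}[1]{{\smallskip\noindent\textbf{#1.}}}
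\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Robust phase transitions in temperature for\\ complex polynomials and rational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study phase transitions in temperature for $C^1$ potentials of an arbitrary complex polynomial, and of every rational map whose buried points have zero area. No hyperbolicity or recurrence condition is imposed. In the absence of rotation domains, a generic potential has a phase transition exactly when a saddle-node cycle is a ground state, and a transition is robust exactly when this holds for all nearby potentials. For these maps, intermittency is therefore the only source of robust phase transitions. This is false in the $C^2$ topology.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

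For a mixing uniformly expanding map and a \textsc{H\"older} potential, nothing dramatic happens as the temperature is lowered. At each temperature there is a single equilibrium state, and it has positive entropy and mixes exponentially fast~\cite{Bow08}. One neutral fixed point is enough to change this. For the \textsc{Manneville--Pomeau} maps $x\mapsto x+x^{1+\alpha} \bmod 1$, some potentials freeze: below a positive temperature, the \textsc{Dirac} mass at the neutral point is an equilibrium state. \textsc{Coronel}, \textsc{Inoquio-Renteria}, and \textsc{Rivera-Letelier}~\cite{CorInoRiv25} described these transitions in spaces of potentials introduced by \textsc{Sarig}. They showed that a transition survives small perturbations of the potential precisely when the \textsc{Dirac} mass remains the only ground state.

Intermittency is just one of the ways in which a one-dimensional map can fail to be hyperbolic. A complex polynomial may have a \textsc{Cremer} point, it may be infinitely renormalizable, and its postcritical set may carry many invariant measures with zero \textsc{Lyapunov} exponent. The known theorems on the absence of phase transitions~\cite{InoRiv12,LiRiv14} have hypotheses that exclude such measures. This raises a converse to the results of~\cite{CorInoRiv25}: \emph{which non-hyperbolic phenomena can cause a robust phase transition?}

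We show that, for every polynomial and in the $C^1$ topology, there are only finitely many candidates. They are the parabolic cycles with a single petal, which are the holomorphic form of the \textsc{Manneville--Pomeau} fixed point with $\alpha=1$, and the boundaries of \textsc{Siegel} disks (Theorems~\ref{t:generic} and~\ref{t:robust}). The same holds for a large class of rational maps. The proof uses neither an inducing scheme nor any information on the critical orbits in the \textsc{Julia} set.

\subsection{Phase transitions in temperature}
\label{ss:pt}

Let $f$ be a rational map of degree $d\ge2$ of the \textsc{Riemann} sphere~$\CC$. Let $J$ be its \textsc{Julia} set and $\sM$ the set of invariant probability measures on~$J$. A \emph{potential} is a continuous real function on~$\CC$. For a potential $\varphi$, put
\[
P(\varphi)\coloneqq\sup_{\mu\in\sM}\Big(h_\mu+\int\varphi\dd\mu\Big)
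\quad\text{and}\quad
M(\varphi)\coloneqq\max_{\mu\in\sM}\int\varphi\dd\mu ,
\]
where $h_\mu$ is the entropy. Measures attaining $P(\varphi)$ are \emph{equilibrium states}, and those attaining $M(\varphi)$ are \emph{ground states}. The potential is \emph{hyperbolic} if $P(\varphi)>M(\varphi)$. A hyperbolic \textsc{H\"older} potential has a unique equilibrium state, which has positive entropy and is exponentially mixing; see \cite[Main Theorem and Proposition~3.1]{InoRiv12}, which builds on \cite{Prz90,DenUrb91,DenPrzUrb96,Hay99}.

We say that $\varphi$ has a \emph{phase transition in temperature} if $\beta\varphi$ fails to be hyperbolic for some $\beta>0$. Since $P(\beta\varphi)/\beta$ is nonincreasing, we then have $P(\beta\varphi)=\beta M(\varphi)$ for all large~$\beta$. As $P(0)=\log d>0$, the function $\beta\mapsto P(\beta\varphi)$ is not real-analytic on $(0,+\infty)$. For intermittent maps, loss of hyperbolicity and loss of analyticity are equivalent \cite[Proposition~2.10]{CorInoRiv25}. For the corresponding analyticity statement for rational maps, which we do not use, see~\cite{SzoUrbZdu15}.

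Two kinds of invariant measures play a special role. A \emph{parabolic measure} is the invariant probability measure on a parabolic cycle. The cycle and its measure are called \emph{saddle-node} if, in a local coordinate at a point of the cycle,
\[
f^k(z)=z+z^2+O(z^3),
\]
where $k$ is the minimal period. Next, a cycle of rotation domains, that is, of \textsc{Siegel} disks or \textsc{Herman} rings, is foliated by cycles of invariant circles. Each of these carries one invariant probability measure, which we call a \emph{circle measure}. As the circles approach an end of the domain, these measures converge to an element of~$\sM$, which we call a \emph{boundary measure}; see~\S\ref{ss:fatou}. Parabolic measures and boundary measures together are the \emph{neutral measures} of~$f$. There are finitely many of them.

A point of $J$ is \emph{buried} if it is not on the boundary of any \textsc{Fatou} component. We consider the following condition.
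\begin{equation}
\label{e:B}
\text{The set of buried points of $f$ has zero area.}\tag{B}
\end{equation}
Every polynomial satisfies~\eqref{e:B}, even if $J$ has positive area, because $J$ is the boundary of the basin of infinity. So does every rational map whose \textsc{Julia} set has zero area. We denote by $C^1$ the \textsc{Banach} space of continuously differentiable real functions on~$\CC$.

\begin{theo}
\label{t:generic}
Let $f$ be a polynomial of degree at least~$2$ or, more generally, a rational map of degree at least~$2$ satisfying~\eqref{e:B}. For every $\varphi$ in a residual subset of~$C^1$, the following hold.
\begin{enumerate}
\item[1.] If $\varphi$ has a phase transition in temperature, then a saddle-node measure or a boundary measure is a ground state for~$\varphi$.
\item[2.] The converse holds if no rotation domain of $f$ has a critical point on its boundary.
\end{enumerate}
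\end{theo}

\begin{coro}
\label{c:generic}
Let $f$ be a polynomial of degree at least~$2$ with no saddle-node cycle and no \textsc{Siegel} disk. For a generic $\varphi$ in $C^1$ and every $\beta>0$, the potential $\beta\varphi$ has a unique equilibrium state. This measure has positive entropy and is exponentially mixing.
\end{coro}

The corollary applies, for instance, to every quadratic polynomial that has a \textsc{Cremer} point or is infinitely renormalizable.

\subsection{Robust phase transitions in temperature}
\label{ss:robust}

A phase transition in temperature of $\varphi\in C^1$ is \emph{robust} if every potential in a $C^1$ neighborhood of $\varphi$ also has one. The next result is the counterpart of the equivalence of the first two conditions in \cite[Theorem~3]{CorInoRiv25}.

\begin{theo}
\label{t:robust}
Let $f$ be as in Theorem~\ref{t:generic} and let $\varphi$ be in~$C^1$. Consider the following properties.
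\begin{enumerate}
\item[1.] $\varphi$ has a robust phase transition in temperature.
\item[2.] Every potential in a $C^1$ neighborhood of $\varphi$ has a ground state that is a saddle-node measure or a boundary measure.
\end{enumerate}
Then $1\Rightarrow2$. If no rotation domain of $f$ has a critical point on its boundary, then also $2\Rightarrow1$.
\end{theo}

\begin{coro}
\label{c:robust}
Let $f$ be as in Theorem~\ref{t:generic}, without rotation domains. Some potential has a robust phase transition in temperature if and only if $f$ has a saddle-node cycle.
\end{coro}

For a quadratic polynomial $z^2+c$ without \textsc{Siegel} disks, this says that robust transitions occur exactly when $c$ is the cusp of a primitive hyperbolic component of the \textsc{Mandelbrot} set.

The following example, proved in~\S\ref{ss:ground}, shows that neither the genericity in Theorem~\ref{t:generic} nor the choice of topology is incidental.

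\begin{exam}
\label{ex:C2}
Suppose that $p\in J$ is a fixed point whose multiplier $\lambda$ satisfies $|\lambda|=1$ and $\lambda\ne1$. Let $-\varphi_0$ be the square of the chordal distance to~$p$. Then every potential that is close to $\varphi_0$ in the $C^2$ topology has a phase transition in temperature. This applies to $z^2-3/4$ and to quadratic polynomials with a \textsc{Cremer} fixed point, which have no saddle-node cycle and no \textsc{Siegel} disk. So Theorems~\ref{t:generic} and~\ref{t:robust} and their corollaries are false with $C^2$ in place of~$C^1$.
\end{exam}

Two questions are left open. We do not determine which boundary measures actually give robust transitions. We also do not know whether~\eqref{e:B} can be removed; in particular, the theorems say nothing when $J=\CC$.

\subsection{The Key Lemma and logarithmic potentials}
\label{ss:key}

A potential is \emph{logarithmic} if on a neighborhood of $J$ it equals $t\log|R|$, where $t>0$ and $R$ is holomorphic and nowhere zero on that neighborhood. Our Main Theorem, stated in~\S\ref{s:main}, holds for \emph{every} rational map. It says that a logarithmic potential is hyperbolic as soon as its pressure exceeds its integral against each neutral measure.

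The main obstacle is that \textsc{Birkhoff} sums have no useful distortion bounds, since nothing is known about the diameters or the degrees of the pull-backs of a disk. The following statement replaces such bounds.

Let $t>0$ and let $D\subseteq\C$ be a domain. A \emph{partition function of exponent $t$} on $D$ is a finite sum of functions of the form
\begin{equation}
\label{e:partition}
z\longmapsto\sum_{w\in\pi^{-1}(z)}\deg_\pi(w)\,|\Psi(w)|^t .
\end{equation}
Here $W$ is a connected open subset of~$\CC$, the map $\pi\colon W\to D$ is holomorphic and proper, $\deg_\pi$ is its local degree, and $\Psi\colon W\to\C\setminus\{0\}$ is holomorphic. Denote by $\D$ the unit disk and by $\dd A$ the Euclidean area.

\begin{generic}[Key Lemma]
Let $b_1,b_2,b_3$ be distinct points of~$\D$ and let $t>0$. There are $r>0$ and $\varepsilon>0$ such that the closed disks $\overline{B}(b_i,r)$ lie in~$\D$ and the following holds. If $Z$ is a partition function of exponent $t$ on~$\D$ with
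\[
Z\le1\quad\text{and}\quad\int_\D(1-Z)\dd A\le\varepsilon ,
\]
then for some $i\in\{1,2,3\}$ we have $Z\ge1/12$ on all of $B(b_i,r)$.
\end{generic}

The constants do not depend on the number of summands or on the degrees. The logarithm of a partition function is subharmonic, but this alone is not enough: a general subharmonic function that is close to $0$ in the mean can be very negative at any finite set of points. The proof uses that the surfaces $W$ are planar.

\subsection{Notes and references}
\label{ss:notes}

\textsc{Inoquio-Renteria} and \textsc{Rivera-Letelier}~\cite{InoRiv12} proved that a \textsc{H\"older} potential of a rational map is hyperbolic if and only if all of its equilibrium states have positive \textsc{Lyapunov} exponent. Hence there are no phase transitions when every measure in $\sM$ has positive exponent, as for topological \textsc{Collet--Eckmann} maps. \textsc{Li} and \textsc{Rivera-Letelier}~\cite{LiRiv14} obtained the same conclusion under a weak hyperbolicity assumption. These results cover all potentials of a given regularity, for a restricted class of maps. Ours cover generic potentials, for all polynomials.

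For intermittent maps, the phase diagram in \textsc{H\"older} spaces is described in~\cite{CorRiv25}, and several neutral points are treated in~\cite{CorMon26}. The principle that a robust ground state at a neutral point forces a transition appears in \cite{CorInoRiv25,CorRiv25}; Lemma~\ref{l:freezing} is a version of it. \textsc{Huneycutt} and \textsc{Thompson}~\cite{HunTho26} study parabolic rational maps, which have no critical point in~$J$, under a pressure gap. Density of well-behaved potentials was proved by \textsc{Cyr} and \textsc{Sarig}~\cite{CyrSar09} for countable \textsc{Markov} shifts and by \textsc{Kloeckner}~\cite{Klo20} for intermittent circle maps.

Complex analysis has been used before to study transfer operators of arbitrary maps: by \textsc{Makarov} and \textsc{Smirnov}~\cite{MakSmi00} for the potentials $t\log|f'|$ with $t>0$, and by \textsc{Bianchi} and \textsc{Dinh}~\cite{BiaDin23} for potentials of small oscillation. The Key Lemma is a weighted relative of \textsc{Ahlfors}' island theorems~\cite{Ahl35}. Like them, it combines a length--area estimate with \textsc{Euler}'s formula; see \textsc{Duval}~\cite{Duv14} for a proof of the classical theorem based on graphs. The approximation result of~\S\ref{s:density} is in the spirit of \textsc{Paramonov}'s work~\cite{Par90}. We prove the form we need by the duality method familiar from rational approximation~\cite{Gam69}.

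\subsection{About the proofs and the organization}
\label{ss:organization}

In \S\ref{s:preliminaries} we recall some facts on rational maps, bound weighted sums over preimages, and decide which parabolic cycles can be robust ground states. In \S\ref{s:key} we prove the Key Lemma and deduce a \textsc{Harnack} inequality for partition functions. In \S\ref{s:density} we show that logarithmic potentials are dense in~$C^1$; this is the only place where~\eqref{e:B} is used. In \S\ref{s:main} we state the Main Theorem, derive Theorems~\ref{t:generic} and~\ref{t:robust}, and then prove it. The \textsc{Harnack} inequality shows that the resolvent of the transfer operator, applied to the constant~$1$, has comparable values at all points of~$J$. This prevents any single backward orbit from carrying all the weight, and gives $P(\varphi)>M(\varphi)$.

\section{Preliminaries}
\label{s:preliminaries}

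Throughout, $f$ is a rational map of degree $d\ge2$. The quantities $\dist$ and $|f'|$ refer to the spherical metric. For a potential~$\varphi$, we write $\|\varphi\|$ for its uniform norm on~$\CC$ and $S_n\varphi\coloneqq\sum_{j=0}^{n-1}\varphi\circ f^j$. The transfer operator
\[
\sL g(z)\coloneqq\sum_{w\in f^{-1}(z)}\deg_f(w)\,e^{\varphi(w)}g(w)
\]
preserves the space of continuous functions on~$\CC$. The measure on a cycle $O$ is denoted by~$\mu_O$.

\subsection{The \textsc{Fatou} set and neutral measures}
\label{ss:fatou}

We use the following classical facts; see \cite{Mil06,Sul85,Shi87}.

\begin{enumerate}
\item[(F1)] The set $J$ is perfect and repelling periodic points are dense in it. If an open set $B$ meets~$J$, then $f^m(B\cap J)=J$ for all large~$m$.

\item[(F2)] Every \textsc{Fatou} component is eventually mapped to an immediate attracting basin, an immediate parabolic basin, or a rotation domain, and there are finitely many of these. Hence the closure of the forward orbit of a compact subset of the \textsc{Fatou} set meets $J$ at most in parabolic periodic points. Moreover, an ergodic probability measure on the \textsc{Fatou} set is carried by an attracting cycle, is carried by the centers of a cycle of \textsc{Siegel} disks, or is a circle measure. In each case its entropy is zero.

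\item[(F3)] Let $p$ be a parabolic point of minimal period~$k$, whose multiplier is a primitive $q$th root of unity. In a suitable coordinate centered at~$p$,
\[
f^{kq}(z)=z+z^{1+\alpha}+O(z^{2+\alpha}),
\]
where $\alpha$ is a positive multiple of~$q$. The cycle is saddle-node if and only if $\alpha=1$. An orbit in $J$ that stays close enough to the cycle is contained in it. The set $J$ approaches $p$ tangentially to the directions $\omega$ with $\omega^\alpha=1$. For each such $\omega$ there is a repelling petal that meets $J$ and is mapped into itself by the local inverse $\xi$ of~$f^{kq}$. On this petal, $(\alpha n)^{1/\alpha}\xi^n\to\omega$ locally uniformly.
\end{enumerate}

To see that boundary measures exist, let $U$ be a rotation domain and let $L$ be a linearizing map from a round disk or annulus onto~$U$. The \textsc{Fatou} set has a component other than~$U$, so after a \textsc{M\"obius} change of coordinate $L$ is bounded. By \textsc{Fatou}'s theorem, $L$ has radial limits almost everywhere on each boundary circle, and these limits lie in $\partial U\subseteq J$. By dominated convergence, the circle measures converge weakly at each end of~$U$ to an invariant measure on~$J$.

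\subsection{Sums over preimages}
\label{ss:counting}

For a compact set $T\subseteq\CC$ and a potential~$\varphi$, put $Z_0^T\coloneqq1$ and, for $n\ge1$,
\[
Z_n^T(z)\coloneqq\sum_{\substack{w\in f^{-n}(z)\\ w,f(w),\dots,f^{n-1}(w)\in T}}\deg_{f^n}(w)\,e^{S_n\varphi(w)} .
\]
Let $P_T(\varphi)$ be the supremum of $h_\mu+\int\varphi\dd\mu$ over the invariant probability measures with $\mu(T)=1$, with the convention $\sup\emptyset=-\infty$. For $T=J$, the next lemma goes back to \textsc{Przytycki}~\cite{Prz90}.

\begin{lemm}
\label{l:counting}
If $T$ contains no periodic critical point, then
\[
\limsup_{n\to+\infty}\frac1n\log\sup_{\CC}Z_n^T\le P_T(\varphi).
\]
\end{lemm}

\begin{proof}
Fix $k\ge1$. Around each critical point choose an open ball that is either disjoint from $T$ or disjoint from its own first $k$ images. An orbit segment of length $n$ in $T$ visits these balls at most $v_n\coloneqq(2d-2)(n/k+1)$ times. Choose $\delta>0$ such that $f$ is univalent on $B(x,2\delta)$ for every $x$ outside these balls.

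Let $w$ be a point in the sum defining $Z_n^T(z)$, and consider the points $w'\in f^{-n}(z)$ with $\dist(f^j(w'),f^j(w))\le\delta$ for $0\le j<n$. Counted with multiplicity, there are at most $d^{v_n}$ of them. Indeed, going backward from~$z$, there is at most one choice of preimage whenever $f^j(w)$ is outside the balls. Now select a point $w$ of the sum at which $S_n\varphi$ is largest, discard the corresponding points~$w'$, and repeat. We obtain an $(n,\delta)$-separated subset $E_n$ of $\bigcap_{j=0}^{n-1}f^{-j}(T)$ such that
\[
Z_n^T(z)\le d^{v_n}\sum_{w\in E_n}e^{S_n\varphi(w)} .
\]
Do this for a point $z$ at which $Z_n^T$ is at least half its supremum. If $E_n$ is empty for all large~$n$, there is nothing to prove. Otherwise, the proof of the variational principle \cite[Theorem~9.10]{Wal82} produces an invariant measure $\mu$ with
\[
h_\mu+\int\varphi\dd\mu\ge\limsup_{n\to+\infty}\frac1n\log\sum_{w\in E_n}e^{S_n\varphi(w)} .
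\]
It is a limit of measures carried by $\bigcup_{j<n}f^j(E_n)\subseteq T$, so $\mu(T)=1$. The upper limit in the statement is thus at most $P_T(\varphi)+(2d-2)(\log d)/k$. Let $k\to+\infty$.
\end{proof}

\subsection{Ground states at neutral cycles}
\label{ss:ground}

For $\mu\in\sM$, let $\sC(\mu)$ be the set of $\varphi\in C^1$ for which $\mu$ is a ground state. This set is closed.

Given a compact set $K$ without critical points, fix a smooth function $\ell_K$ on $\CC$ with $\ell_K\ge\log|f'|$ everywhere and equality on~$K$. It is obtained by smoothly truncating $\log|f'|$ near the critical points.

\begin{lemm}
\label{l:freezing}
Let $\varphi$ be a potential and let $\varepsilon>0$. If $\varphi+\varepsilon\ell_K$ has a ground state $\mu$ with $\int\ell_K\dd\mu=0$, then $\varphi$ has a phase transition in temperature.
\end{lemm}

\begin{proof}
Put $\beta\coloneqq2/\varepsilon$ and let $\nu\in\sM$ be ergodic. If $h_\nu>0$, then \textsc{Ruelle}'s inequality~\cite{PrzUrb10} gives $h_\nu\le2\int\log|f'|\dd\nu\le2\int\ell_K\dd\nu$. Therefore
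\[
h_\nu+\beta\int\varphi\dd\nu\le\beta\int(\varphi+\varepsilon\ell_K)\dd\nu\le\beta\int\varphi\dd\mu\le\beta M(\varphi).
\]
If $h_\nu=0$, the left side is again at most $\beta M(\varphi)$. So $P(\beta\varphi)=M(\beta\varphi)$.
\end{proof}

The next lemma uses a standard locking argument from ergodic optimization; see~\cite{Jen19}.

\begin{lemm}
\label{l:saddle}
If $O$ is a saddle-node cycle, then $\sC(\mu_O)$ has nonempty interior.
\end{lemm}

\begin{proof}
By (F3), near each point of $O$ the set $J$ lies in the sector $\re z\ge|z|/2$ of the local coordinate. Using a partition of unity, choose a smooth $\varphi_0$ that equals $-\re z$ near each point of $O$ and is negative on $J\setminus O$. Then $\varphi_0\le-c\dist(\cdot,O)$ on~$J$, for some $c>0$.

Let $\psi\in C^1$ and put $\bar\psi\coloneqq\int\psi\dd\mu_O$. On the finite set $O$ we can solve $\psi-\bar\psi=v\circ f-v$. We can extend $v$ to a smooth function with $\|v\|_{C^1}\le C\|\psi\|$, where $C$ is independent of~$\psi$. The function $\psi-\bar\psi-(v\circ f-v)$ vanishes on~$O$, so it is bounded by $C'\|\psi\|_{C^1}\dist(\cdot,O)$. If $C'\|\psi\|_{C^1}\le c$, then for every $\nu\in\sM$,
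\[
\int(\varphi_0+\psi)\dd\nu\le\bar\psi=\int(\varphi_0+\psi)\dd\mu_O .\qedhere
\]
\end{proof}

\begin{lemm}
\label{l:petals}
If $O$ is a parabolic cycle that is not saddle-node, then $\sC(\mu_O)$ has empty interior.
\end{lemm}

\begin{proof}
Suppose not, and take a smooth $\varphi$ in the interior of $\sC(\mu_O)$. Fix $p\in O$ and use the notation of (F3), so that $\alpha\ge2$. Put $g\coloneqq f^{kq}$ and $\Phi\coloneqq S_{kq}\varphi-S_{kq}\varphi(p)$. Near~$p$, write $\Phi(z)=\re(az)+O(|z|^2)$. If $q\ge2$, then $a=0$, because the first $q$ powers of the multiplier add up to zero. Let $\chi\ge0$ be a smooth function equal to $1$ near~$p$, whose support lies in the coordinate chart and contains no other point of~$O$.

If $a=0$, add $\varepsilon\chi|z|^{3/2}$ to~$\varphi$, with $\varepsilon>0$ small. If $a\ne0$, then $q=1$; in this case add $\varepsilon\chi\re z$, with $\varepsilon$ small and $\re a+\varepsilon\ne0$. The numbers $\re((a+\varepsilon)\omega)$ with $\omega^\alpha=1$ add up to zero and do not all vanish, so one of them is positive. In both cases the new potential, still denoted by~$\varphi$, lies in $\sC(\mu_O)$. Moreover, for some repelling direction $\omega$ and some $c>0$, the new function $\Phi$ satisfies $\Phi(z)\ge c|z|^{3/2}$ for small $z$ in a sector around~$\omega$.

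Let $B$ be a small disk centered on $J$ and compactly contained in the repelling petal of~$\omega$. Since $3/(2\alpha)<1$, by (F3) we have $\sum_{j=1}^n\Phi\circ\xi^j\to+\infty$ uniformly on~$B$. Choose $m$ with $g^m(B\cap J)=J$, and then $n$ such that this sum exceeds $m\|\Phi\|+1$ on~$B$. Given $x\in J$, take $y\in B\cap J$ with $g^m(y)=x$ and put $x'\coloneqq\xi^n(y)$. Then $x'\in J$, we have $g^{n+m}(x')=x$, and
\[
\sum_{j=0}^{n+m-1}\Phi(g^j(x'))\ge1 .
\]
Repeating this step gives arbitrarily long orbit segments of $f$ in $J$ on which the average of $\varphi$ is at least $\int\varphi\dd\mu_O+1/(kq(n+m))$. A weak limit of their empirical measures shows that $\mu_O$ is not a ground state, a contradiction.
\end{proof}

\begin{proof}[Proof of the assertion in Example~\ref{ex:C2}]
Take a coordinate $z$ centered at $p$ and a smooth cut-off $\chi$ equal to $1$ near~$p$. For $\psi\in C^2$, write $\psi(z)=\psi(p)+\re(az)+O(\|\psi\|_{C^2}|z|^2)$ and put $v\coloneqq\chi\re(az/(\lambda-1))$. Near~$p$ we have $v\circ f-v=\re(az)+O(|a||z|^2)$. Hence, on the whole sphere,
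\[
|\psi-\psi(p)-(v\circ f-v)|\le C\|\psi\|_{C^2}\,|\varphi_0| .
\]
So $\delta_p$ is a ground state for $\varphi_0+\psi$ whenever $\|\psi\|_{C^2}$ is small. It is then also a ground state for $\varphi_0+\psi+\varepsilon\ell_{\{p\}}$ when $\varepsilon$ is small, and Lemma~\ref{l:freezing} applies.
\end{proof}

\section{The Key Lemma}
\label{s:key}

We first record some properties of partition functions. They are positive and continuous. Away from the critical values of the maps~$\pi$, which form a discrete set, a partition function $Z$ is locally a finite sum $\sum_je^{F_j}$ with each $F_j$ harmonic. So $Z$ and $\log Z$ are subharmonic there, and by continuity they are subharmonic everywhere. Away from the critical values, put
\[
G\coloneqq\sum_je^{F_j}|\nabla F_j|\quad\text{and}\quad E\coloneqq\sum_je^{F_j}|\nabla F_j|^2 .
\]
There we have $\Delta Z=E$ and $G^2\le ZE$. As measures on the whole domain, $\Delta Z\ge E\dd A$.

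The class of partition functions of exponent $t$ is preserved by restriction to a subdomain and by conformal changes of variable. On a simply connected domain, it is also preserved by multiplication by $e^{\eta}$ with $\eta$ harmonic, since $e^\eta$ is the $t$th power of the modulus of a holomorphic function.

\subsection{Proof of the Key Lemma}

Choose $b_0\in\D$ lying on none of the lines through two of the points $b_1,b_2,b_3$. Choose $r>0$ so small that:
\begin{itemize}
\item the disks $\overline B(b_i,2r)$, for $0\le i\le3$, are pairwise disjoint and contained in a disk $\D'$ whose closure lies in~$\D$;
\item for distinct $i,j\in\{1,2,3\}$, the convex hull of $B(b_0,r)\cup B(b_i,r)$ is disjoint from $\overline B(b_j,2r)$.
\end{itemize}
For $z\in B(b_0,r)$, $\rho\in(r,2r)$, and $i\in\{1,2,3\}$, put $D_i\coloneqq B(b_i,\rho)$ and let $\sigma_i$ be the segment from $z$ to $z+b_i-b_0$. These three segments meet only at~$z$. The segment $\sigma_i$ ends in $D_i$ and avoids $D_j$ for $j\ne i$.

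Fix arbitrary points $y_i\in B(b_i,r)$. For almost every $(z,\rho)$, the segments $\sigma_i$ and the circles $\partial D_i$ contain no critical value. For such $(z,\rho)$ we prove
\begin{equation}
\label{e:three}
Z(z)\le2\sum_{i=1}^3Z(y_i)+\sum_{i=1}^3\int_{\sigma_i}G\,|\mathrm d\zeta|+2\sum_{i=1}^3\int_{\partial D_i}G\,|\mathrm d\zeta|+\frac1{\pi t}\int_{\D'}E\dd A .
\end{equation}
Both sides are additive in~$Z$, so we may assume that $Z$ is a single function of the form~\eqref{e:partition}. Put $F\coloneqq t\log|\Psi|$, which is harmonic on~$W$. If $F$ is constant, then so is~$Z$, and \eqref{e:three} is trivial. So assume that $F$ is not constant.

\partn{1} Let $\tau$ be a regular value of~$F$, and put $W_\tau\coloneqq\{F>\tau\}$. We use three counting functions:
\begin{itemize}
\item $n_\tau(y)$ is the number of points of $\pi^{-1}(y)$ in~$W_\tau$, with multiplicity;
\item for a curve~$\gamma$, $X_\tau(\gamma)$ is the number of points of $\pi^{-1}(\gamma)$ at which $F=\tau$;
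\item $N_\tau$ is the number of closed curves of the level set $\{F=\tau\}$ contained in $\pi^{-1}(\D')$.
\end{itemize}
We claim that
\begin{equation}
\label{e:count}
n_\tau(z)\le2\sum_{i=1}^3n_\tau(y_i)+\sum_{i=1}^3X_\tau(\sigma_i)+2\sum_{i=1}^3X_\tau(\partial D_i)+2N_\tau .
\end{equation}
We may assume that the right side is finite.

Define a bipartite graph as follows. The white vertices are the points of $W_\tau\cap\pi^{-1}(z)$. The black vertices are the connected components of $W_\tau\cap\pi^{-1}(D_i)$, for $i=1,2,3$. For each white vertex $w$ and each~$i$, consider the lift of $\sigma_i$ starting at~$w$. If it stays in~$W_\tau$, it ends in a black vertex, and we join $w$ to that vertex by an edge.

The edges at a white vertex lead to components over different disks, so there are no multiple edges. Distinct lifts meet only at white vertices. A lift that stays in $W_\tau$ meets only one black vertex, and does so in a terminal subarc. Since the black vertices are disjoint connected open subsets of the sphere, the graph is planar. By \textsc{Euler}'s formula, a simple bipartite planar graph has at most twice as many edges as vertices.

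A lift of $\sigma_i$ that starts in $W_\tau$ and leaves it contains a point at which $F=\tau$. So the number of edges is at least
\[
3n_\tau(z)-\sum_{i=1}^3X_\tau(\sigma_i).
\]
To count the black vertices, let $V$ be one that lies over~$D_i$. If $\partial V$ does not meet $\pi^{-1}(D_i)$, then $V$ is a component of $\pi^{-1}(D_i)$. It is then mapped onto~$D_i$, so it contains a preimage of~$y_i$. Otherwise $V$ is adjacent to a component $\Gamma$ of the smooth curve $\{F=\tau\}\cap\pi^{-1}(D_i)$. As $\tau$ is a regular value, exactly one side of $\Gamma$ lies in~$W_\tau$, so $\Gamma$ determines~$V$. Since $\pi$ is proper, $\Gamma$ is either a closed curve or an open arc whose two ends are points counted by $X_\tau(\partial D_i)$. At most two ends meet at each such point, so there are at most $X_\tau(\partial D_i)$ arcs. Altogether, the number of black vertices is at most
\[
\sum_{i=1}^3\big(n_\tau(y_i)+X_\tau(\partial D_i)\big)+N_\tau .
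\]
There are $n_\tau(z)$ white vertices. Comparing the numbers of edges and vertices gives~\eqref{e:count}.

\partn{2} Multiply \eqref{e:count} by $e^\tau$ and integrate over $\tau\in\mathbb R$; almost every $\tau$ is a regular value. We have
\[
\int e^\tau n_\tau(y)\dd\tau=Z(y)
\quad\text{and}\quad
\int e^\tau X_\tau(\gamma)\dd\tau=\int_{\pi^{-1}(\gamma)}e^F|\mathrm dF|\le\int_\gamma G\,|\mathrm d\zeta| .
\]
Along a closed regular level curve~$\Gamma$, the normal derivative of $F$ has constant sign. So $\int_\Gamma|\nabla F|\dd s$ is positive and equals $t$ times the absolute value of the variation of $\arg\Psi$ along~$\Gamma$. It is therefore at least $2\pi t$. By the coarea formula and the conformal invariance of the \textsc{Dirichlet} integral,
\[
2\pi t\int e^\tau N_\tau\dd\tau\le\int_{\pi^{-1}(\D')}e^F|\nabla F|^2\dd A=\int_{\D'}E\dd A .
\]
This proves~\eqref{e:three}.

\partn{3} Now let $Z$ satisfy the hypotheses of the Key Lemma. Below, $C$ denotes constants depending only on $b_0,\dots,b_3$, $r$, and~$\D'$. Let $\chi\ge0$ be a smooth function with compact support in~$\D$ and equal to $1$ on~$\D'$. Then
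\[
\int_{\D'}E\dd A\le\int\chi\,\Delta Z=\int(Z-1)\,\Delta\chi\dd A\le C\varepsilon .
\]
Since $G^2\le ZE\le E$, we also have $\int_{\D'}G\dd A\le C\sqrt\varepsilon$. Average~\eqref{e:three} over $z\in B(b_0,r)$ and $\rho\in(r,2r)$. By \textsc{Fubini}'s theorem, the averages of the line integrals are at most $C\int_{\D'}G\dd A$. Hence
\[
1-C\varepsilon\le2\sum_{i=1}^3Z(y_i)+C\sqrt\varepsilon+C\varepsilon/t .
\]
If $\varepsilon$ is small enough, this gives $Z(y_1)+Z(y_2)+Z(y_3)\ge1/4$ for every choice of the points $y_i\in B(b_i,r)$. So it is impossible for each of the three disks to contain a point at which $Z<1/12$. This proves the Key Lemma. \qed

\subsection{A \textsc{Harnack} inequality}
\label{ss:harnack}

\begin{prop}
\label{p:harnack}
Let $D\subset\C$ be a Euclidean disk centered at a point of~$J$, and let $\hD$ be the concentric disk of four times the radius. Given $t>0$ and $A\ge1$, there are $c>0$ and a finite family $\sB$ of open subsets of~$D$, each meeting~$J$, with the following property. If $H$ is a partition function of exponent $t$ on $\hD$ and $\sup_{\hD}H\le A\sup_DH$, then for some $B\in\sB$,
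\[
\inf_BH\ge c\sup_DH .
\]
\end{prop}

\begin{proof}
We first make some choices that do not depend on~$H$. Take a repelling periodic point in~$D$, and let $\xi$ be the contracting inverse branch that fixes it, defined on a small linearization neighborhood inside~$D$. Since $J$ is perfect, this neighborhood contains another point of~$J$. Let $\iota_0$ be an affine map from $\overline\D$ onto a closed disk centered at that point. Take this disk so small that the univalent maps $\iota_j\coloneqq\xi^j\circ\iota_0$, for $j\ge0$, have pairwise disjoint images in~$D$. Choose distinct points $b_1,b_2,b_3\in\D$ with $\iota_0(b_i)\in J$. Then $\iota_j(b_i)\in J$ for all~$j$. Let $r$ and $\varepsilon$ be given by the Key Lemma.

Normalize $H$ so that $\sup_{\hD}H=1$, and put $u\coloneqq\log H\le0$. There is $z_*\in\overline D$ with $u(z_*)\ge-\log A$. Let $\varrho$ be the radius of $D$ and $2D$ the concentric disk of radius~$2\varrho$. The disk $B(z_*,3\varrho)$ contains $2D$ and lies in~$\hD$, so the submean inequality gives
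\begin{equation}
\label{e:L1}
\int_{2D}|u|\dd A\le9\pi\varrho^2\log A .
\end{equation}
Testing against a cut-off function, we see that the \textsc{Riesz} measure $\Delta u/2\pi$ gives $D$ a mass bounded in terms of $A$ alone. So there is an integer~$N$, independent of~$H$, such that for some $j\le N$ the \textsc{Riesz} mass of $\iota_j(\D)$ is at most $2\varepsilon/\pi$.

By the \textsc{Riesz} decomposition~\cite{Ran95}, we have $u\circ\iota_j=\eta+v$ on~$\D$. Here $\eta$ is the least harmonic majorant, so $u\circ\iota_j\le\eta\le0$, and $-v$ is the \textsc{Green} potential of the \textsc{Riesz} measure. The \textsc{Green} function of $\D$ has area integral at most~$\pi/2$, so $\int_\D|v|\dd A\le\varepsilon$. The function
\[
Z\coloneqq e^v=e^{-\eta}\,H\circ\iota_j
\]
is a partition function of exponent~$t$, and $0\le1-Z\le|v|$. By the Key Lemma, $Z\ge1/12$ on $B(b_i,r)$ for some~$i$.

On the other hand, $\int_\D|\eta|\dd A\le\int_\D|u\circ\iota_j|\dd A$. By~\eqref{e:L1} and the bound $j\le N$, this is bounded independently of~$H$. The classical \textsc{Harnack} inequality for $-\eta$ then gives $\eta\ge-C$ on $B(b_i,r)$, with $C$ independent of~$H$. So $H\ge e^{-C}/12$ on $\iota_j(B(b_i,r))$. Take for $\sB$ the family of these sets, with $j\le N$ and $1\le i\le3$.
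\end{proof}

\section{Density of logarithmic potentials}
\label{s:density}

We use the following consequence of \textsc{Tolsa}'s theorem~\cite[Theorem~1.1]{Tol03}. There is an absolute constant $C_0$ such that every nondegenerate continuum $\Gamma\subset\C$ carries a probability measure $\nu$ with
\begin{equation}
\label{e:capacity}
\Big|\int\frac{\mathrm d\nu(\zeta)}{w-\zeta}\Big|\le\frac{C_0}{\diam\Gamma}\quad\text{for area-almost every }w\in\C .
\end{equation}
Indeed, the analytic capacity of $\Gamma$ is at least $\diam(\Gamma)/4$. \textsc{Tolsa}'s theorem says that analytic capacity is comparable to the largest mass of a positive measure on $\Gamma$ whose \textsc{Cauchy} transform is essentially bounded by~$1$.

\begin{prop}
\label{p:density}
If $f$ satisfies~\eqref{e:B}, then the logarithmic potentials in $C^1$ are dense in~$C^1$.
\end{prop}

\begin{proof}
By~\eqref{e:B} we have $J\ne\CC$, so we may assume that $\infty\notin J$. Let $\sH$ be the vector space of functions in $C^1$ that agree near $J$ with a finite sum
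\[
t_0+\sum_{i\ge1}t_i\log|w-a_i|,\qquad t_i\in\mathbb R,\quad a_i\in\C\setminus J .
\]
If the $t_i$ with $i\ge1$ are rational, such a function is logarithmic. Functions with rational coefficients are dense in~$\sH$, so it is enough to show that $\sH$ is dense in~$C^1$. Let $\Lambda$ be a continuous linear functional on $C^1$ that vanishes on~$\sH$. We show that $\Lambda=0$.

\partn{1} Since $\sH$ contains the functions that vanish near~$J$, the value $\Lambda(\psi)$ depends only on $\psi$ near~$J$. So $\Lambda$ acts on all continuously differentiable functions on~$\C$. By the \textsc{Hahn--Banach} and \textsc{Riesz} theorems,
\[
\Lambda(\psi)=\int\psi\dd m_0+\int\nabla\psi\cdot\mathrm dm_1 ,
\]
where $m_0$ and $m_1$ are finite, compactly supported measures on~$\C$, with values in $\mathbb R$ and~$\mathbb R^2$. Call $a\in\C$ \emph{good} if $\int|w-a|^{-1}\dd(|m_0|+|m_1|)(w)<+\infty$. Almost every point is good. For good~$a$, put
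\[
\Theta(a)\coloneqq\int\log|w-a|\dd m_0(w)+\int\frac{w-a}{|w-a|^2}\cdot\mathrm dm_1(w).
\]
The function $\Theta$ is locally integrable. For a smooth compactly supported function $\rho$ on~$\C$, put $U^\rho(w)\coloneqq\int\log|w-a|\,\rho(a)\dd A(a)$. By \textsc{Fubini}'s theorem,
\begin{equation}
\label{e:fubini}
\Lambda(U^\rho)=\int\Theta\rho\dd A .
\end{equation}
If the support of $\rho$ is disjoint from~$J$, then on a neighborhood of $J$ the function $U^\rho$ is a $C^1$ limit of \textsc{Riemann} sums. Hence $\Lambda(U^\rho)=0$. In particular, $\Theta=0$ almost everywhere outside~$J$.

\partn{2} Let $a$ be a good point on the boundary of a \textsc{Fatou} component~$U$. For every small $\delta>0$, the connected open set $U$ contains an arc of diameter at least $\delta/2$ inside $B(a,\delta)$. Take the measure given by~\eqref{e:capacity} for this arc, and convolve it with a mollifier of sufficiently small support. We get a smooth probability density~$\rho_\delta$, compactly supported in $U\cap B(a,\delta)$, with $|\nabla U^{\rho_\delta}|\le2C_0/\delta$ on~$\C$. For $|w-a|\ge2\delta$, we also have
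\[
|\nabla U^{\rho_\delta}(w)|\le\frac2{|w-a|}\quad\text{and}\quad\big|U^{\rho_\delta}(w)-\log|w-a|\big|\le\log2 .
\]
Together these estimates give, for all $w\ne a$,
\[
|\nabla U^{\rho_\delta}(w)|\le\frac{C}{|w-a|}\quad\text{and}\quad|U^{\rho_\delta}(w)|\le\big|\log|w-a|\big|+C ,
\]
with $C$ independent of~$\delta$. As $\delta\to0$, the function $U^{\rho_\delta}$ and its gradient converge on $\C\setminus\{a\}$ to $\log|w-a|$ and its gradient. Since $a$ is good, dominated convergence yields
\[
\Theta(a)=\lim_{\delta\to0}\Lambda(U^{\rho_\delta})=0 .
\]

\partn{3} By parts~1 and~2 and by~\eqref{e:B}, we have $\Theta=0$ almost everywhere. Every smooth compactly supported $\psi$ equals $U^\rho$ with $\rho=\Delta\psi/2\pi$, so $\Lambda(\psi)=0$ by~\eqref{e:fubini}. Hence $\Lambda$ vanishes on all smooth functions on~$\CC$, and $\Lambda=0$.
\end{proof}

\section{Main Theorem and proof of Theorems~\ref{t:generic} and~\ref{t:robust}}
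\label{s:main}

\begin{generic}[Main Theorem]
Let $f$ be a rational map of degree at least~$2$ and let $\varphi$ be a logarithmic potential. Then $\varphi$ is hyperbolic if and only if
\begin{equation}
\label{e:gap}
P(\varphi)>\int\varphi\dd\mu\quad\text{for every neutral measure }\mu .
\end{equation}
\end{generic}

\subsection{Proof of Theorems~\ref{t:generic} and~\ref{t:robust} and of their corollaries}
\label{ss:proofs}

Let $\sC$ be the union of the sets $\sC(\mu)$ over the saddle-node measures and the boundary measures. Let $\sC'$ be the union over all neutral measures. Both sets are closed, and $\sC'\setminus\sC$ is nowhere dense by Lemma~\ref{l:petals}. For $n\ge1$, put
\[
\sF_n\coloneqq\{\varphi\in C^1\colon P(n\varphi)=nM(\varphi)\}.
\]
These sets are closed, because $P$ and $M$ are continuous. Their union $\sF$ is the set of potentials in $C^1$ that have a phase transition in temperature. We prove two claims.

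\partn{1} \emph{The set $\sF\setminus\sC$ is meager.} Let $\varphi\in C^1\setminus\sC'$ be logarithmic. For every $n$ and every neutral measure~$\mu$,
\[
P(n\varphi)\ge nM(\varphi)>\int n\varphi\dd\mu .
\]
The Main Theorem, applied to the logarithmic potential~$n\varphi$, shows that $\varphi\notin\sF_n$. By Proposition~\ref{p:density}, the closed set $\sF_n$ therefore has no interior point in the open set $C^1\setminus\sC'$. So $\sF_n\setminus\sC'$ is nowhere dense, and the claim follows.

\partn{2} \emph{If no rotation domain has a critical point on its boundary, then the interior of $\sC$ is contained in~$\sF$.} Let $K$ be the union of the parabolic cycles and of the closures of the rotation domains. It contains no critical point. Parabolic measures and circle measures have zero \textsc{Lyapunov} exponent, so $\ell_K$ has integral zero against them. By weak convergence, the same is true of boundary measures. If $\varphi$ is in the interior of~$\sC$, then $\varphi+\varepsilon\ell_K\in\sC$ for small $\varepsilon>0$. Lemma~\ref{l:freezing} then gives $\varphi\in\sF$.

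\begin{proof}[Proof of Theorem~\ref{t:generic}]
The boundary of the closed set $\sC$ is nowhere dense. By claim~1, the complement of $(\sF\setminus\sC)\cup\partial\sC$ is residual. If a potential in this complement lies in~$\sF$, then it lies in~$\sC$, which is item~1. If it lies in~$\sC$, then it lies in the interior of~$\sC$, so item~2 follows from claim~2.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:robust}]
If $\mathscr U$ is an open subset of~$\sF$, then $\mathscr U\setminus\sC$ is open and, by claim~1, meager. It is empty by \textsc{Baire}'s theorem, which proves $1\Rightarrow2$. The implication $2\Rightarrow1$ is claim~2.
\end{proof}

Corollary~\ref{c:generic} follows from Theorem~\ref{t:generic}(1) and the properties of hyperbolic potentials recalled in~\S\ref{ss:pt}. Corollary~\ref{c:robust} follows from Theorem~\ref{t:robust} and Lemma~\ref{l:saddle}.

\subsection{Proof of the Main Theorem}
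\label{ss:main-proof}

A hyperbolic potential clearly satisfies~\eqref{e:gap}. Conversely, assume~\eqref{e:gap} and put $P\coloneqq P(\varphi)$. If $J=\CC$, then $\varphi$ is constant and thus hyperbolic. So we may assume that $\infty\notin J$. Write $\varphi=t\log|R|$ on an open neighborhood $N$ of~$J$, on which $R$ is holomorphic and nowhere zero. Fix $p_0<P$ larger than the integral of $\varphi$ against every neutral measure.

\partn{1} We construct a backward invariant open set on which $\varphi=t\log|R|$.

In each cycle of rotation domains, choose an invariant cycle of closed disks or annuli bounded by invariant circles. Choose it so large that every circle measure not carried by its interior gives $\varphi$ an integral less than~$p_0$. This is possible by the definition of the boundary measures. Let $Q_0$ be the union of these sets, of a small closed disk around each attracting periodic point, and of $\CC\setminus N$. It is a compact subset of the \textsc{Fatou} set. Let $Q$ be the closure of its forward orbit, and put $X\coloneqq\CC\setminus Q$. Then
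\[
f^{-1}(X)\subseteq X\subseteq N ,
\]
and by (F2) the set $X$ contains every point of $J$ except possibly the parabolic periodic points. In particular, $J\subseteq\overline X$.

By (F3), the set of parabolic periodic points has a small open neighborhood $V$ such that every orbit contained in $J\cap V$ is a parabolic cycle. Cover the compact set $J\setminus V$ by finitely many Euclidean disks~$D_i$, centered on~$J$, with $\hD_i\subseteq X$. Put
\[
Y\coloneqq\bigcup_iD_i\quad\text{and}\quad T\coloneqq\overline X\setminus Y .
\]
The compact set $T$ is disjoint from the interior of~$Q$, so it contains no periodic critical point. Consider an ergodic measure carried by~$T$. If it lives on~$J$, it is a parabolic measure, because $T\cap J\subseteq V$. If it lives on the \textsc{Fatou} set, then by (F2) it is a circle measure outside the interior of~$Q$. In both cases it has zero entropy and gives $\varphi$ an integral less than~$p_0$. By the ergodic decomposition, $P_T(\varphi)\le p_0<P$. Lemma~\ref{l:counting} now gives
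\begin{equation}
\label{e:summable}
\Sigma\coloneqq\sum_{k=0}^{+\infty}e^{-kP}\sup_{\CC}Z_k^T<+\infty .
\end{equation}

\partn{2} For $s\in(P,P+1]$ and $n\ge0$, put
\[
H_n\coloneqq\sum_{k=0}^ne^{-ks}\sL^k\one .
\]
These functions are continuous, at least~$1$, and nondecreasing in~$n$. We show that there is $A\ge1$, independent of $s$ and~$n$, such that
\begin{equation}
\label{e:XY}
\sup_XH_n\le A\sup_YH_n .
\end{equation}

For $z\in X$, the number $H_n(z)$ is a weighted sum over the backward orbits $z=w_0,w_1,\dots,w_k$ with $k\le n$, counted with multiplicity. All of these orbits lie in~$X$. Those for which $w_1,\dots,w_k$ avoid $Y$ have these points in~$T$, so they contribute at most~$\Sigma$. Group the other orbits according to the first index $j\ge1$ with $w_j\in Y$. Then $w_1,\dots,w_{j-1}\in T$, and the orbits with a given $j$ contribute at most
\[
e^{-(j-1)s}Z_{j-1}^T(z)\cdot d\,e^{\|\varphi\|-s}\cdot\sup_YH_n .
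\]
Summing over $j$ and using $s>P$, $H_n\ge1$, and~\eqref{e:summable}, we obtain~\eqref{e:XY} with $A\coloneqq\Sigma\,(1+d\,e^{\|\varphi\|-P})$.

\partn{3} We show that the limit of the functions $H_n$ has comparable values at all points of~$J$.

On each disk~$\hD_i$, the function $H_n$ is a partition function of exponent~$t$. Indeed, every component $W$ of $f^{-k}(\hD_i)$ lies in~$X$, together with its first $k$ images. The map $f^k\colon W\to\hD_i$ is proper, and on $W$ we have
\[
e^{S_k\varphi-ks}=|\Psi|^t\quad\text{with}\quad\Psi\coloneqq e^{-ks/t}\prod_{j=0}^{k-1}R\circ f^j .
\]
Apply Proposition~\ref{p:harnack} to each~$D_i$, with these $t$ and~$A$. Let $\sB$ be the union of the resulting families and $c$ the smallest of the resulting constants. By (F1), there is $m$ such that $f^m(B\cap J)=J$ for every $B\in\sB$. None of $\sB$, $c$, and $m$ depends on $s$ or~$n$.

Given $s$ and~$n$, choose $i$ with $\sup_{D_i}H_n=\sup_YH_n$. By~\eqref{e:XY}, the function $H_n$ satisfies the hypothesis of Proposition~\ref{p:harnack} on~$\hD_i$. So for some $B\in\sB$,
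\[
\inf_BH_n\ge c\sup_YH_n\ge\frac cA\sup_XH_n\ge\frac cA\max_JH_n .
\]
Every point of $J$ has a preimage under $f^m$ in~$B$, and $H_{n+m}\ge e^{-ms}\sL^mH_n$. Hence
\[
\min_JH_{n+m}\ge e^{-m(\|\varphi\|+|P|+1)}\,\frac cA\,\max_JH_n .
\]
Since $s>P$, Lemma~\ref{l:counting} with $T=J$ shows that $H_n$ converges uniformly on $J$ to a continuous function $H\ge1$. Letting $n\to+\infty$, we find a constant~$C$, independent of~$s$, such that
\begin{equation}
\label{e:comparable}
\max_JH\le C\min_JH .
\end{equation}

\partn{4} On $J$ we have $H=1+e^{-s}\sL H$. Let $w\in J$. The point $f(w)$ has $d\ge2$ preimages counted with multiplicity, all of them in~$J$. So~\eqref{e:comparable} gives
\[
e^sH(f(w))\ge\sL H(f(w))\ge e^{\varphi(w)}H(w)+e^{-\|\varphi\|}\min_JH\ge e^{\kappa}\,e^{\varphi(w)}H(w),
\]
where $\kappa\coloneqq\log(1+e^{-2\|\varphi\|}/C)$ is positive and independent of~$s$. In other words,
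\[
\varphi\le s-\kappa+\log H\circ f-\log H\quad\text{on }J .
\]
Integrating against a ground state gives $M(\varphi)\le s-\kappa$. Letting $s$ decrease to~$P$, we obtain $M(\varphi)\le P-\kappa<P$. So $\varphi$ is hyperbolic, and the Main Theorem is proved. \qed

\end{document}
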